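\documentclass[reqno,twoside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{Ques}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\cc}{\mathfrak c}
\newcommand{\rate}{\operatorname{r}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Rigidity of quasihyperbolic isometries]{Dimension-free rigidity of quasihyperbolic isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quasihyperbolic metric, isometry, Liouville theorem, Banach space, logarithmic spiral}

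\begin{abstract}
In this paper, we determine all isometries of the quasihyperbolic metric between proper subdomains of real Banach spaces of dimension at least two, with no assumption on the boundary. Up to a similarity, such an isometry is the identity, the inversion of a cone in a Hilbert space, or a reflection of a plane domain bounded by logarithmic spirals. The maps of the third kind are not M\"obius transformations. This gives a negative answer to the planar isometry problem, which was left open by Martin and Osgood [J. Analyse Math., 1986] and answered affirmatively for $C^3$ domains by H\"ast\"o [Pacific J. Math., 2007]. One step of the proof resembles the dimension-free iteration scheme of Guo, Huang, Li and Wang. As byproducts, we obtain a Liouville theorem in arbitrary Banach spaces and show that the quasihyperbolic metric determines a domain up to similarity.
\end{abstract}

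\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

By the Riemann mapping theorem, any two simply connected proper subdomains of the plane are isometric in their hyperbolic metrics. That metric therefore remembers nothing of the shape of such a domain. Its standard substitute in higher dimensions is the quasihyperbolic metric of Gehring and Palka \cite{GP}. It underlies the theory of uniform and Gromov hyperbolic domains \cite{GO,BHK} and V\"ais\"al\"a's theory of quasiconformal maps in Banach spaces \cite{V1}. We ask how much of the domain this metric remembers.

\begin{defn}
Let $D$ be a proper subdomain of a Banach space $E$, and let $d_D(x)$ be the distance from $x$ to $E\setminus D$. The \emph{quasihyperbolic metric} of $D$ is
\[
k_D(x,y)=\inf_\gamma\int_\gamma\frac{|dz|}{d_D(z)},
\]
where $\gamma$ runs over the rectifiable curves joining $x$ and $y$ in $D$. A bijection $f\colon D\to D'\subsetneq E'$ between two such domains is a \emph{quasihyperbolic isometry} if $k_{D'}(f(x),f(y))=k_D(x,y)$ for all $x,y\in D$.
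\end{defn}

Similarities are quasihyperbolic isometries, and so are the M\"obius self-maps of a Euclidean half-space. In the converse direction, the following is known.

\begin{Thm}[\cite{MO,Ha}]\label{thm:A}
Let $f\colon D\to D'$ be a quasihyperbolic isometry between proper subdomains of $\R^n$, $n\ge2$.
\begin{enumerate}
\item The map $f$ is conformal, possibly reversing orientation. Hence it is a M\"obius transformation if $n\ge3$.
\item If $n=2$, the boundary of $D$ is of class $C^3$, and $D$ is not a half-plane, then $f$ is a similarity.
\end{enumerate}
\end{Thm}

The first statement is due to Martin and Osgood, and the second to H\"ast\"o, who used the curvature and the geodesics of $k_D$. Two situations are not covered.
\begin{itemize}
\item In the plane, conformality alone gives no rigidity, and the second statement needs a smooth boundary.
\item In infinite dimensions, the proof of the first statement is unavailable, because it rests on the finite-dimensional theory of quasiconformal maps.
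\end{itemize}
This leads to the isometry problem for the quasihyperbolic metric. Its first part goes back to \cite{MO} and is the subject of \cite{Ha}.

\begin{Ques}\label{ques}
Is every quasihyperbolic isometry between plane domains a M\"obius transformation? More generally, which maps between domains in Banach spaces are quasihyperbolic isometries?
\end{Ques}

To our knowledge both parts have remained open. We answer both. The answer to the first is negative.

\subsection{Main results}

We need two classes of domains.

\begin{defn}
A domain $D\subsetneq E$ is a \emph{cone} with vertex $p$ if $p+t(D-p)=D$ for all $t>0$. If $E$ is a Hilbert space, we write $\iota_p(x)=p+(x-p)/|x-p|^2$ for the inversion at $p$.
\end{defn}

\begin{defn}\label{def:spiral}
Let $p,\omega\in\C$ with $\re\omega>0$ and $\im\omega\ne0$, and let $a_1<a_2\le a_1+2\pi$. The exponential map is injective on the strip
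\[
\Pi=\{ia+t\omega:\ a_1<a<a_2,\ t\in\R\}.
\]
We call $D=p+\exp(\Pi)$ a \emph{spiral domain}. Its \emph{spiral reflection} is
\[
g(p+e^\zeta)=p+\exp\Big(-\frac{\omega}{\bar\omega}\,\bar\zeta\Big),\qquad\zeta\in\Pi.
\]
\end{defn}

Our first result answers the planar question.

\begin{thm}\label{thm:plane}
The spiral reflection of a spiral domain is a quasihyperbolic isometry of that domain onto itself, and it is not a M\"obius transformation. Conversely, every quasihyperbolic isometry between domains in the Euclidean plane is either a M\"obius transformation or a spiral reflection followed by a similarity.
\end{thm}

For example, let $D$ be the complement of the closed spiral $\{0\}\cup\{e^{(1+i)t}:t\in\R\}$. Then a branch of $z\mapsto z^i$ maps $D$ isometrically onto its mirror image.

The main result is the complete classification.

\begin{thm}\label{thm:main}
Let $E$ and $E'$ be real Banach spaces with $\dim E\ge2$, and let $D\subsetneq E$ and $D'\subsetneq E'$ be domains. A map $f\colon D\to D'$ is a quasihyperbolic isometry if and only if $f=S\circ g$, where $S\colon E\to E'$ is a similarity with $S(D)=D'$ and one of the following holds.
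\begin{enumerate}
\item $g$ is the identity of $D$.
\item $E$ is a Hilbert space, $D$ is a cone with vertex $p$, and $g=\iota_p$.
\item $E$ is the Euclidean plane, $D$ is a spiral domain, and $g$ is its spiral reflection.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
Let $D$ and $D'$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item The spaces $(D,k_D)$ and $(D',k_{D'})$ are isometric if and only if $D$ and $D'$ are similar. In that case $E$ and $E'$ are linearly isometric.
\item Every quasihyperbolic isometry $D\to D'$ is a similarity if $D$ is bounded, or if $E$ is not a Hilbert space, or if $D\subset\R^n$ has $C^1$ boundary and is not a half-space.
\end{enumerate}
\end{cor}

One step of the proof is of independent interest. We call a map $F$ from a domain $\Omega\subset E$ into $E'$ \emph{$C^{1,1}$-conformal} if it has a locally Lipschitz Fr\'echet derivative and each $DF(x)$ is a positive multiple of a linear isometry of $E$ onto $E'$.

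\begin{thm}\label{thm:Liouville}
Let $\dim E\ge2$ and let $F\colon\Omega\to E'$ be $C^{1,1}$-conformal.
\begin{enumerate}
\item If $E$ is not a Hilbert space, then $F$ is a similarity.
\item If $E$ is a Hilbert space and $\dim E\ge3$, then $F$ is a M\"obius transformation.
\end{enumerate}
\end{thm}

For smooth maps of finite-dimensional spaces, the first statement is known; see Matveev and Troyanov \cite{MT}. Their proof uses an invariant Euclidean structure, which need not exist in infinite dimensions. For $C^4$ maps, the second statement is Nevanlinna's theorem \cite{Ne}, and we prove it by a weak form of his computation.

\subsection{Short comments on the proof}

The first difficulty is regularity. In a general Banach space there may be no quasihyperbolic geodesics, and a Lipschitz map may be nowhere differentiable. Thus neither the argument of \cite{MO} nor the regularity theory for Riemannian isometries \cite{CH} applies.

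Our regularity argument resembles the strategy that Guo, Huang, Li and Wang \cite{GHLW}, continuing \cite{GHW}, proposed for dimension-free estimates on quasigeodesics. They replace modulus and compactness by an iteration. From one bad configuration they build a sequence of configurations, along which an error is rescaled by a fixed factor up to controlled losses, until a bound fixed in advance is violated. No statement of \cite{GHLW,GHW} is used below.

The proof has three steps.
\begin{itemize}
\item We apply an iteration to the distance between the image of a midpoint and the midpoint of the images. Each step almost doubles this error, by the reflection trick in V\"ais\"al\"a's proof of the Mazur--Ulam theorem \cite{V2}. The result is a second-order estimate with an absolute constant (Theorem \ref{thm:smooth}). Midpoint estimates for almost isometric maps go back to John \cite{Jo} and Gevirtz \cite{Ge}; see also Vestfrid \cite{Ve}.
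\item A second-order blow-up of a conformal map produces a quadratic vector field whose flow preserves cross ratios. Unless the map is a similarity, this flow forces Ptolemy's inequality, and so the norm is Hilbertian.
\item In the plane, we examine $z+2f'/f''$ along the segments on which $d_D$ grows at unit speed. Its derivative turns out to be purely imaginary.
\end{itemize}

{\bf Structure.} Section \ref{sec:pre} contains elementary estimates and the two families of examples. Section \ref{sec:smooth} proves the dimension-free smoothness of isometries, and Section \ref{sec:Liouville} proves Theorem \ref{thm:Liouville}. Section \ref{sec:main} treats the plane and completes the classification.

{\bf Notation.} All Banach spaces are real. Norms of vectors are written $|\cdot|$, and $\B(x,r)$ is an open ball. A \emph{similarity} is a surjective affine map that multiplies all distances by one positive constant. A \emph{M\"obius transformation} of a Hilbert space is a finite composition of similarities and inversions. As is well known, it is either a similarity or of the form $S\circ\iota_p$ with $S$ a similarity. We abbreviate $d=d_D$ and $d'=d_{D'}$.

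\section{Preliminaries and auxiliary results}\label{sec:pre}

\subsection{Quasihyperbolic distance}

For $x,y\in D$, put $s=|x-y|/d(x)$. The standard estimates (see \cite[Section 2]{V1}) are
\begin{equation}\label{eq:k}
k_D(x,y)\ge\log(1+s),\qquad k_D(x,y)\ge\Big|\log\frac{d(y)}{d(x)}\Big|.
\end{equation}
If $s<1$, integration along $[x,y]$ gives
\begin{equation}\label{eq:kup}
k_D(x,y)\le\log\frac1{1-s}.
\end{equation}

\begin{lem}\label{lem:scale}
Let $f\colon D\to D'$ be a quasihyperbolic isometry, and set $\rho=(d'\circ f)/d$. If $s=|x-y|/d(x)<1$, then
\[
\frac{\rho(x)}{1+s}|x-y|\le|f(x)-f(y)|\le\frac{\rho(x)}{1-s}|x-y|
\quad\text{and}\quad
\rho(y)\le\frac{\rho(x)}{(1-s)^2}.
\]
\end{lem}

\begin{proof}
Put $s'=|f(x)-f(y)|/d'(f(x))$. By \eqref{eq:k} and \eqref{eq:kup}, we have $s'\le s/(1-s)$. If $s'<1$, the same inequality for $f^{-1}$ gives $s'\ge s/(1+s)$, and this is trivial if $s'\ge1$. Finally, \eqref{eq:k} gives $\rho(y)\le e^{2k_D(x,y)}\rho(x)$, and we apply \eqref{eq:kup}.
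\end{proof}

Conversely, suppose that a $C^1$ diffeomorphism $g\colon D\to D'$ satisfies
\begin{equation}\label{eq:crit}
|Dg(x)v|=\frac{d'(g(x))}{d(x)}\,|v|\qquad\text{for all }x\in D,\ v\in E.
\end{equation}
Then $g$ preserves quasihyperbolic length, so it is a quasihyperbolic isometry.

\subsection{Cones and spiral domains}

\begin{lem}\label{lem:cone}
Let $E$ be a Hilbert space, $D\subset E$ a domain, and $p\notin D$. Then $\iota_p\colon D\to\iota_p(D)$ is a quasihyperbolic isometry if and only if $D$ is a cone with vertex $p$. In that case $\iota_p(D)=D$.
\end{lem}

\begin{proof}
Assume $p=0$, and write $\iota=\iota_0$ and $D'=\iota(D)$. We have $|D\iota(x)v|=|v|/|x|^2$. If $D$ is a cone, then $D'=D$ and $d(\iota(x))=d(x)/|x|^2$, so \eqref{eq:crit} holds.

Conversely, let $\iota$ be an isometry. Put $\delta(x)=d(x)/|x|\in(0,1]$ on $D$, and define $\delta'$ on $D'$ in the same way. Lemma \ref{lem:scale} gives $\rho(x)=|x|^{-2}$, that is, $\delta'\circ\iota=\delta$.

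Fix $x\in D$ and write $\delta=\delta(x)$. We claim that the segment $(0,x]$ lies in $D$. This is clear if $\delta=1$. Otherwise, put $x_1=(1-\delta^2)x$. Then $[x_1,x]\subset\B(x,d(x))\subset D$. Moreover,
\[
\iota\big(\B(x,\delta|x|)\big)=\B\big(\iota(x_1),\delta|\iota(x_1)|\big),
\]
so $\delta(x_1)=\delta'(\iota(x_1))\ge\delta$. We repeat this step. Either we reach a point $x_j$ with $\delta(x_j)=1$, or $|x_j|\le(1-\delta^2)^j|x|\to0$. In both cases the claim follows.

By symmetry, $(0,\iota(x)]\subset D'$. Hence the whole ray through $x$ lies in $D$.
\end{proof}

\begin{lem}\label{lem:spiral}
The spiral reflection $g$ of a spiral domain $D$ is a quasihyperbolic isometry of $D$ onto itself. It is not a M\"obius transformation.
\end{lem}

\begin{proof}
Assume $p=0$. The map $R(\zeta)=-(\omega/\bar\omega)\bar\zeta$ is a Euclidean reflection, and
\[
R(\zeta)=\zeta-\frac{2\re(\bar\omega\zeta)}{|\omega|^2}\,\omega .
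\]
Thus $R(\Pi)=\Pi$, and $g$ is an anticonformal involution of $D$ with $|Dg(z)v|=|v|\,|g(z)|/|z|$. Also, $g(z)=e^{t\omega}z$ for some $t=t(z)\in\R$. Each similarity $z\mapsto e^{t\omega}z$ preserves $D$, so $d(g(z))/|g(z)|=d(z)/|z|$. This is \eqref{eq:crit}.

The holomorphic map $\bar g$ is a branch of $z^\kappa$ with $\kappa=-\bar\omega/\omega\ne\pm1$. Its Schwarzian derivative $(1-\kappa^2)/(2z^2)$ does not vanish.
\end{proof}

\begin{rem}
This proof uses only that the density $1/d_D$ transforms correctly under similarities. Hence $g$ is also a non-M\"obius isometry for the metrics of Ferrand and of Kulkarni--Pinkall.
\end{rem}

\section{Dimension-free smoothness of isometries}\label{sec:smooth}

The aim of this section is the following estimate.

\begin{thm}\label{thm:smooth}
Let $f\colon D\to D'$ be a quasihyperbolic isometry between domains in Banach spaces. If $x\in D$ and $|v|\le d(x)/600$, then
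\begin{equation}\label{eq:second}
|f(x+v)+f(x-v)-2f(x)|\le720\,\frac{\rho(x)}{d(x)}\,|v|^2 .
\end{equation}
Moreover, $f$ is $C^{1,1}$-conformal, and $|Df(x)v|=\rho(x)|v|$ for all $v\in E$.
\end{thm}

We begin with the iteration.

\begin{lem}\label{lem:double}
Let $F\colon G\to G'$ be a bijection between subsets of $E$ and $E'$. Let $a,b\in G$ and $h=|a-b|$, and put
\[
\Sigma(x)=|x-a|+|x-b|,\qquad\Sigma'(y)=|y-F(a)|+|y-F(b)|.
\]
Suppose that $F$ is defined and $L$-Lipschitz on $\{\Sigma\le2h\}$, and that $F^{-1}$ is defined and $L$-Lipschitz on $\{\Sigma'\le2h\}$, where $1<L\le e^{1/5}$. Then
\[
\Big|F\Big(\frac{a+b}2\Big)-\frac{F(a)+F(b)}2\Big|\le6h\log L .
\]
\end{lem}

\begin{proof}
Let $m=(a+b)/2$ and $m'=(F(a)+F(b))/2$. Let $\psi(x)=2m-x$ and $\psi'(y)=2m'-y$. These are isometric involutions that preserve $\Sigma$ and $\Sigma'$, respectively. Define
\[
g=F^{-1}\psi'F\psi,\qquad\tilde g=\psi F^{-1}\psi'F=\psi g\psi .
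\]
Both maps are defined and $L^2$-Lipschitz on $K=\{\Sigma\le2h/L\}$, and they multiply $\Sigma$ by at most $L^2$. If $x$ and $g(x)$ lie in $K$, then $\tilde g(g(x))=x$.

Choose $N=2^n$, $n\ge0$, with $\frac1{10}<N\log L\le\frac15$. For $0\le j\le N$, put $z_j=g^j(m)$ and $z_{-j}=\tilde g^j(m)$. By induction,
\[
\Sigma(z_{\pm j})\le L^{2j}h\le2h/L ,
\]
since $L^{2N+1}\le e^{3/5}<2$. So all these points are defined and lie in $K$. We have $\tilde g(z_j)=z_{j-1}$ for $-N<j\le N$, and $\psi(z_j)=z_{-j}$.

Put $e_j=|z_j-m|$. For $2j\le N$, we obtain the doubling inequality
\[
2e_j=|z_j-z_{-j}|=|\tilde g^j(z_{2j})-\tilde g^j(m)|\le L^{2j}e_{2j}.
\]
Applying it with $j=1,2,4,\dots,N/2$ gives $Ne_1\le L^{2N-2}e_N$. On the other hand, we have the a priori bound $e_N\le\Sigma(z_N)/2\le L^{2N}h/2$. Finally, $F(z_1)=\psi'(F(m))$, so $2|F(m)-m'|\le Le_1$. Altogether,
\[
|F(m)-m'|\le\frac{L^{4N}h}{4N}\le\frac{10e^{4/5}}4\,h\log L\le6h\log L.\qedhere
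\]
\end{proof}

\begin{lem}\label{lem:C11}
Let $F\colon\B(x_0,3R)\to E'$ be Lipschitz, and suppose that
\[
|F(y+v)+F(y-v)-2F(y)|\le M|v|^2
\]
whenever $y\pm v\in\B(x_0,3R)$. Then $F$ is Fr\'echet differentiable, and $DF$ is $3M$-Lipschitz on $\B(x_0,R)$.
\end{lem}

\begin{proof}
Let $[y,y+v]$ lie in the ball, and let $\xi$ be a functional of norm one. The functions $t\mapsto\pm\xi(F(y+tv))+\frac M2|v|^2t^2$ are continuous and midpoint convex, hence convex. Therefore, for $0<t\le1$,
\[
\Big|\frac{F(y+tv)-F(y)}t-\big(F(y+v)-F(y)\big)\Big|\le\frac M2|v|^2 .
\]
Replacing $v$ by small multiples of $v$, we see that the difference quotients are Cauchy as $t\downarrow0$. Their limit $A_yv$ is positively homogeneous in $v$, and
\begin{equation}\label{eq:taylor}
|F(y+v)-F(y)-A_yv|\le\tfrac M2|v|^2 .
\end{equation}
The hypothesis gives
\[
F(y+tv)+F(y+tw)-2F\big(y+\tfrac t2(v+w)\big)=O(t^2),
\]
so $A_y$ is additive. Thus $A_y$ is a bounded linear map, and $A_y=DF(y)$.

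Let $y,z\in\B(x_0,R)$ and $|v|=|y-z|$. Apply \eqref{eq:taylor} to the pairs of points $(z,z+v)$, $(y,z+v)$ and $(y,z)$. This gives $|(A_y-A_z)v|\le\frac M2(1+4+1)|v|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
After rescaling, we may assume that $d(x)=d'(f(x))=1$. Let $v\ne0$ and $r=6|v|\le1/100$. By Lemma \ref{lem:scale}, the Lipschitz constant of $f$ on $\overline\B(x,r)$ is at most
\[
\frac1{(1-r)^2}\Big(1-\frac{2r}{1-r}\Big)^{-1}=\frac1{(1-r)(1-3r)}\le e^{5r}.
\]
The same bound holds for $f^{-1}$ on $\overline\B(f(x),r)$.

Take $a=x+v$ and $b=x-v$ in Lemma \ref{lem:double}, so that $h=2|v|$. Since $|f(a)-f(x)|\le2|v|$, the sets $\{\Sigma\le2h\}$ and $\{\Sigma'\le2h\}$ lie in these two balls. The lemma with $L=e^{30|v|}$ gives \eqref{eq:second}.

By Lemma \ref{lem:C11}, both $f$ and $f^{-1}$ have locally Lipschitz derivatives. Hence $Df(x)$ is invertible, and Lemma \ref{lem:scale} gives $|Df(x)v|=\rho(x)|v|$.
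\end{proof}

\section{A Liouville theorem in Banach spaces}\label{sec:Liouville}

Throughout this section, $F\colon\Omega\to E'$ is $C^{1,1}$-conformal and $\rho=\|DF\|$. Composing with a linear isometry, we assume that $E'=E$.

\subsection{Second-order blow-up}

Let $X\ne\{0\}$ be a Banach space. We say that a bounded operator $A$ on $X$ has \emph{rate} $a\in\R$ if
\[
y^*(Ay)=a|y|\qquad\text{whenever }y\in X,\ y^*\in X^*,\ |y^*|=1,\ y^*(y)=|y|.
\]
The operators that have a rate form a closed linear space $\cc(X)$. On this space the rate $\rate(A)$ is linear in $A$, and $|\rate(A)|\le\|A\|$. By the Hahn--Banach theorem, the restriction of $A\in\cc(X)$ to a nonzero closed invariant subspace has the same rate.

If $|e^{tA}y|=e^{ta}|y|$ for all $t\in\R$ and $y\in X$, then $A$ has rate $a$. Indeed, for $y^*$ as above, $e^{ta}|y|-y^*(e^{tA}y)$ has a minimum at $t=0$.

\begin{lem}\label{lem:blowup}
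Suppose that $\rho$ is not constant, and let $P$ be a two-dimensional subspace of $E$. Then there are a Banach space $X$ containing $P$ isometrically and a bounded symmetric bilinear map $B\colon X\times X\to X$ with the following properties: $B(x,\cdot)\in\cc(X)$ for all $x\in X$, and the functional $\phi(x)=\rate(B(x,\cdot))$ is not zero.
\end{lem}

\begin{proof}
\emph{Step 1: a vector field on an ultrapower.} Put $u=\log\rho$. Since $\Omega$ is connected, we can find a ball $\B(x_0,2R)\subset\Omega$ on which $DF$ and $u$ are Lipschitz, and points $q,q+v\in\B(x_0,R)$ with $c:=u(q+v)-u(q)>0$. For each $n$, choose $x_n\in[q,q+v]$ with $u(x_n+v/n)-u(x_n)\ge c/n$. For $|x|<nR$, set
\begin{align*}
Q_n(x)&=n^2DF(x_n)^{-1}\big(F(x_n+x/n)-F(x_n)\big)-nx,\\
u_n(x)&=n\big(u(x_n+x/n)-u(x_n)\big).
\end{align*}
Then $Q_n$, $DQ_n$ and $u_n$ vanish at $0$. The maps $DQ_n$ and $u_n$ are $M$-Lipschitz, with $M$ independent of $n$. Furthermore, $I+DQ_n(x)/n$ equals $e^{u_n(x)/n}$ times a surjective isometry, and $u_n(v)\ge c$ for large $n$.

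Let $Y\supset E$ be the ultrapower of $E$ along a free ultrafilter on $\mathbb N$; see \cite{He}. For $x\in Y$ represented by a bounded sequence $(x^n)$, put
\[
Q(x)=(Q_n(x^n)),\qquad A(x)=(DQ_n(x^n)),\qquad a(x)=\lim u_n(x^n),
\]
the limit being taken along the ultrafilter. The uniform Taylor estimate for $Q_n$ passes to the limit. So $DQ=A$, and $A$ is $M$-Lipschitz.

For fixed $t\in\R$, the norm of
\[
\big(I+DQ_n(x^n)/n\big)^{\lfloor nt\rfloor}-\exp\big(tDQ_n(x^n)\big)
\]
tends to $0$. Hence $|e^{tA(x)}y|=e^{ta(x)}|y|$ for all $y\in Y$. Thus $DQ$ takes values in $\cc(Y)$, and we have $DQ(0)=0$ and $\rate(DQ(v))\ge c$.

\emph{Step 2: averaging.} Call $H\colon Y\to Y$ \emph{admissible} if $DH$ is $M$-Lipschitz and takes values in $\cc(Y)$. For $w\in Y$ and $\varepsilon>0$, the average
\[
H^{w,\varepsilon}(x)=\frac1\varepsilon\int_0^\varepsilon H(x+tw)\,dt
\]
is again admissible. The directional derivative
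\[
\partial_wDH^{w,\varepsilon}(x)=\frac{DH(x+\varepsilon w)-DH(x)}\varepsilon
\]
exists and is Lipschitz in $x$. If $\partial_{w'}DH$ exists and is Lipschitz, then the same is true of $\partial_{w'}DH^{w,\varepsilon}$, which converges uniformly to $\partial_{w'}DH$ as $\varepsilon\to0$.

We choose vectors $w_j\in Y$ and numbers $\varepsilon_j>0$ inductively, and put $H_0=Q$ and $H_j=H_{j-1}^{w_j,\varepsilon_j}$. Start with $w_1=v$ and $\varepsilon_1=1$, and let $w_2,w_3$ span $P$. On $W_j=\operatorname{span}(w_1,\dots,w_j)$, the map $DH_j$ is of class $C^1$. Therefore
\[
T_j(w)=\partial_wDH_j(0)\in\cc(Y),\qquad w\in W_j,
\]
is linear in $w$, and $\|T_j(w)\|\le M|w|$. By the symmetry of second derivatives, $T_j(w)w'=T_j(w')w$ for $w,w'\in W_j$. We impose two conditions on the choices.
\begin{itemize}
\item The number $\varepsilon_{j+1}$ is so small that $\|T_{j+1}(w_i)-T_j(w_i)\|\le2^{-j-1}c$ for all $i\le j$.
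\item Each vector $T_j(w_i)w_l$ with $i,l\le j$ occurs later in the sequence $(w_k)$. This can be arranged, since each stage produces only finitely many such vectors.
\end{itemize}

Let $W=\bigcup_jW_j$, and let $X$ be the closure of $W$. For $w\in W$, the operators $T_j(w)$ converge to some $T(w)\in\cc(Y)$. For $w,w'\in W$, the vector $B(w,w')=T(w)w'$ is a limit of vectors in $W$, so it lies in $X$. The map $B$ extends by continuity to $X\times X$. Since $T_1(v)=DQ(v)$, we have $\phi(v)\ge c-c/2>0$.
\end{proof}

\subsection{The flow of the blow-up}

We use the following theorem of Schoenberg \cite{Sc}: a real normed space is an inner product space if any four of its points satisfy Ptolemy's inequality
\begin{equation}\label{eq:Ptolemy}
|z_1-z_3|\,|z_2-p|\le|z_1-z_2|\,|z_3-p|+|z_2-z_3|\,|z_1-p| .
\end{equation}

\begin{lem}\label{lem:flow}
The space $X$ of Lemma \ref{lem:blowup} is a Hilbert space.
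\end{lem}

\begin{proof}
Let $\Phi_t$ be the local flow of the equation $\dot y=B(y,y)$. The difference $w=y-z$ of two solutions satisfies $\dot w=B(y+z,w)$. Suppose that the locally Lipschitz function $|w|$ is differentiable at $t_0$, and let $w^*$ be a norming functional of $w(t_0)$. Then $|w|-w^*(w)$ has a minimum at $t_0$, so at that time
\[
\frac d{dt}|w|=w^*(\dot w)=\phi(y+z)\,|w| .
\]
Put $\sigma_t(y)=\exp\big(-\int_0^t\phi(\Phi_s(y))\,ds\big)$. Let $U$ be the set of points whose solution exists on $[0,1]$, and write $\Phi=\Phi_1$ and $\sigma=\sigma_1$. Integrating, we obtain
\begin{equation}\label{eq:Mobius}
|\Phi(y)-\Phi(z)|=\frac{|y-z|}{\sigma(y)\sigma(z)},\qquad y,z\in U.
\end{equation}
Taking $z=0$ gives $|\Phi(y)|=|y|/\sigma(y)$. The triangle inequality for three image points becomes
\begin{equation}\label{eq:triangle}
|z_1-z_3|\,\sigma(z_2)\le|z_1-z_2|\,\sigma(z_3)+|z_2-z_3|\,\sigma(z_1).
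\end{equation}
By homogeneity, $\Phi(ty)=t\Phi_t(y)$ and $\sigma(ty)=\sigma_t(y)$ for real $t\ne0$, and each side is defined whenever the other is.

We first show that $U\ne X$. Otherwise, the flow is complete, so $\Phi$ is a homeomorphism of $X$. Applying \eqref{eq:triangle} to collinear points shows that $\sigma$ is convex. Choose $y$ with $\phi(y)=-1$. The function $\sigma(ty)$ has value $1$ and derivative $1$ at $t=0$, so $\sigma(ty)\ge1+t$. By \eqref{eq:Mobius}, for $t,t'\ge0$,
\[
|\Phi(ty)-\Phi(t'y)|\le|y|\,\Big|\frac1{1+t}-\frac1{1+t'}\Big| .
\]
Thus $\Phi(ty)$ converges in $X$ as $t\to\infty$. This contradicts the continuity of $\Phi^{-1}$.

Now let $y\notin U$. Its solution has a maximal existence time $T\le1$. It is unbounded on $[0,T)$, because the vector field is bounded and Lipschitz on bounded sets. Put $p=Ty$. Then there are $p_n\in U$ with $p_n\to p$ and $|\Phi(p_n)|\to\infty$. For each $z\in U$, we obtain from \eqref{eq:Mobius} that
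\[
1=\lim_{n\to\infty}\frac{|\Phi(z)-\Phi(p_n)|}{|\Phi(p_n)|}=\frac{|z-p|}{\sigma(z)\,|p|}.
\]
So $\sigma(z)=|z-p|/|p|$ on $U$.

Suppose that another $y'\notin U$ leads to $p'$ and $(p_n')$. Then $\sigma(p_n')\to0$, so $p'=p$. Hence $X\setminus U$ is contained in a ray, and $U$ is dense in $X$. Now \eqref{eq:triangle} gives \eqref{eq:Ptolemy} for this $p$ and all $z_1,z_2,z_3\in X$. By translation, \eqref{eq:Ptolemy} holds for every $p$. Schoenberg's theorem completes the proof.
\end{proof}

\subsection{Hilbert spaces}

\begin{lem}\label{lem:Hilbert}
Let $E$ be a Hilbert space with $\dim E\ge3$, and suppose that $0\in\Omega$. Put $\lambda=1/\rho$. Then there are $a,c\in\R$, vectors $b,\alpha,\beta\in E$ and a linear map $T$ such that, near $0$,
\[
\lambda(x)=c+\langle b,x\rangle+a|x|^2,\qquad\lambda(x)F(x)=\beta+Tx+|x|^2\alpha .
\]
\end{lem}

\begin{proof}
Choose $R$ such that $DF$ and $\lambda$ are Lipschitz on $\B(0,2R)\subset\Omega$. Write $F_z=DF(\cdot)z$, so that $\langle F_u,F_v\rangle=\lambda^{-2}\langle u,v\rangle$. Fix a subspace $W$ with $3\le\dim W<\infty$. We work on $W\cap\B(0,R)$. There $\lambda$ and each $F_z$ are differentiable almost everywhere, and $\partial_uF_v=\partial_vF_u$ for $u,v\in W$. We write $\lambda_v=\partial_v\lambda$.

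We claim that, for orthogonal $u,v\in W$,
\begin{equation}\label{eq:umbilic}
G:=\partial_u(\lambda F_v)+\lambda_vF_u=0\qquad\text{almost everywhere.}
\end{equation}
For $z\in W$, we have
\begin{align*}
2\langle\partial_uF_v,F_z\rangle&=\partial_u\langle F_v,F_z\rangle+\partial_v\langle F_u,F_z\rangle-\partial_z\langle F_u,F_v\rangle\\
&=-2\lambda^{-3}\big(\lambda_u\langle v,z\rangle+\lambda_v\langle u,z\rangle\big).
\end{align*}
This says that $\langle G,F_z\rangle=0$.

For $z\notin W$, we do the same computation in $W+\R z$. It gives $\langle G,F_z\rangle=0$ almost everywhere on the slice parallel to $W$ through $tz$, for almost every small $t$. As $t\to0$, the functions $\lambda,F_u,F_v,F_z$ on these slices converge uniformly, with bounded Lipschitz constants. So their first derivatives along $W$ converge weakly in $L^2$. Each term of $\langle G,F_z\rangle$ contains exactly one such derivative. Hence the identity also holds for $t=0$.

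Thus $(DF)^{-1}G$ is almost everywhere orthogonal to each fixed $z\in E$. Since it is essentially separably valued, it vanishes. This proves \eqref{eq:umbilic}.

Now let $u,v,w\in W$ be orthonormal, and let $\chi$ be a test function. Put $N=\lambda^2F_u$. The identity
\[
\int\langle\partial_u\nu,\partial_w\Psi\rangle=\int\langle\partial_w\nu,\partial_u\Psi\rangle
\]
holds, by mollification, for Lipschitz maps $\nu,\Psi$ with $\Psi$ compactly supported. We apply it to $\nu=\lambda F_v$ and $\Psi=\chi N$. By \eqref{eq:umbilic},
\[
\int\lambda_v\langle F_u,\partial_w\Psi\rangle=\int\lambda_v\langle F_w,\partial_u\Psi\rangle .
\]
Since $\langle F_u,N\rangle=1$ and $\langle F_w,N\rangle=0$, we have
\[
\langle F_u,\partial_w\Psi\rangle=\partial_w\chi-\chi\langle\partial_wF_u,N\rangle,\qquad
\langle F_w,\partial_u\Psi\rangle=-\chi\langle\partial_uF_w,N\rangle .
\]
It follows that $\int\lambda_v\,\partial_w\chi=0$. So $\partial_v\partial_w\lambda=0$ in the sense of distributions for all orthogonal $v,w\in W$.

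A distribution with this property has Hessian $\mu I$ for some distribution $\mu$. In orthonormal coordinates, $\partial_j\mu=\partial_i(\partial_i\partial_j\lambda)=0$ for $i\ne j$, so $\mu$ is constant. Hence $\lambda$ has the asserted form on $W$. Now \eqref{eq:umbilic} gives $\partial_u\partial_v(\lambda F)=0$ for orthogonal $u,v$, and the same argument applies to $\lambda F$.

The coefficients obtained for nested subspaces $W$ agree. So the formulas hold on all of $\B(0,R)$. The linear part of $\lambda$ is bounded, because $\lambda$ is Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Liouville}]
(1) If $\rho$ is not constant, Lemmas \ref{lem:blowup} and \ref{lem:flow} show that every two-dimensional subspace of $E$ is Euclidean. Then $E$ satisfies the parallelogram law, contrary to assumption.

So we may assume that $\rho\equiv1$. By the inverse function theorem, $F$ is locally invertible, and both $F$ and its local inverses are locally $1$-Lipschitz. Letting $L\downarrow1$ in Lemma \ref{lem:double}, we see that $F$ preserves the midpoints of short segments, locally uniformly. By Lemma \ref{lem:C11} with $M=0$, the derivative $DF$ is locally constant. Hence $F$ is a similarity.

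(2) Two M\"obius transformations that agree on an open set coincide. So it suffices to argue near one point. We normalize so that this point is $0$, with $F(0)=0$ and $DF(0)=I$.

For $\eta\in E$, consider the M\"obius transformation $y\mapsto\iota_0(\iota_0(y)+\eta)$. It fixes $0$, has derivative $I$ there, and has scale factor $(1+2\langle\eta,y\rangle+|\eta|^2|y|^2)^{-1}$. Composing $F$ with it replaces the vector $b$ of Lemma \ref{lem:Hilbert} by $b+2\eta$. So we may assume that $b=0$. Then
\[
\lambda(x)=1+a|x|^2,\qquad F(x)=\frac{x+|x|^2\alpha}{1+a|x|^2}.
\]
The vector $DF(x)x=x+2|x|^2\alpha+O(|x|^3)$ has norm $|x|/\lambda(x)=|x|+O(|x|^3)$. This forces $\alpha=0$. The same norm identity now reads $(1-a|x|^2)/\lambda^2=1/\lambda$, so $a=0$. Thus the normalized map is the identity near $0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{The Euclidean plane}

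Let $f\colon D\to D'$ be a quasihyperbolic isometry between domains in $\C$. By Theorem \ref{thm:smooth}, after composing with a reflection, $f$ is holomorphic and
\[
d'\circ f=|f'|\,d .
\]
We regard gradients as complex numbers, so that $\nabla\log|f'|=\overline{f''/f'}$. A distance function has a gradient of norm one at each point of differentiability where it is positive. If $d$ is differentiable at $z$, then $d'$ is differentiable at $f(z)$. At such a point, therefore,
\begin{equation}\label{eq:eikonal}
|\nabla d|=1\qquad\text{and}\qquad\Big|\nabla d+d\,\overline{f''/f'}\Big|=1 .
\end{equation}

\begin{lem}\label{lem:power}
If $f$ is not a similarity, then there are $p\notin D$ and $\kappa\in\C$ with $|\kappa|=1$ and $\kappa\ne1$ such that
\[
\frac{f''(z)}{f'(z)}=\frac{\kappa-1}{z-p},\qquad z\in D.
\]
\end{lem}

\begin{proof}
The zero set $Z$ of $f''$ is discrete, and $P(z)=z+2f'(z)/f''(z)$ is holomorphic in the domain $D\setminus Z$.

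Let $z_1\in D$, let $w$ be a nearest boundary point to $z_1$, and put $\nu=(z_1-w)/|z_1-w|$. For all $y$ we have
\[
d(z_1)-|y-z_1|\le d(y)\le|y-w| ,
\]
with equality throughout on the open segment $(w,z_1)$. Hence $d$ is differentiable at each point $z$ of this segment, with $\nabla d(z)=\nu$ and $d(z)\nu=z-w$.

By \eqref{eq:eikonal}, the number $\xi=(z-w)f''(z)/f'(z)$ satisfies $|1+\xi|=1$. If $z\notin Z$, this means that $\re(1+2/\xi)=0$, that is,
\[
\re\frac{P(z)-w}{z-w}=0 .
\]
So $P$ maps $(w,z_1)\setminus Z$ into the line $w+i\nu\R$. Differentiating along the segment gives $P'(z)\in i\R$.

Such segments have a dense union in $D$. Hence $\re P'\equiv0$, and $P'$ is a constant $i\tau$ with $\tau\in\R$. It follows that $2f'/f''=(i\tau-1)(z-p)$ for some $p\in\C$. This is the assertion, with $\kappa=(i\tau+1)/(i\tau-1)$. Since $f''/f'$ is holomorphic in $D$, we have $p\notin D$.
\end{proof}

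\begin{proof}[Proof of Theorem \ref{thm:plane}]
The first statement is Lemma \ref{lem:spiral}. For the second, suppose that $f$ is not a similarity, and assume that $p=0$ in Lemma \ref{lem:power}. The function $f-zf'/\kappa$ has derivative zero. After a translation of $D'$, we therefore have $zf'=\kappa f$. So $f$ is locally a constant multiple of a branch of $z^\kappa$. If $\kappa=-1$, then $f$ is a M\"obius transformation.

Suppose that $\kappa\ne-1$, and put $\omega=1-\bar\kappa$. Then
\[
|\omega|^2=2\re\omega>0,\qquad\im\omega\ne0,\qquad-\omega/\bar\omega=\bar\kappa .
\]
Since $\overline{f''/f'}=-\omega z/|z|^2$, expanding \eqref{eq:eikonal} gives
\[
\langle\nabla d(z),\omega z\rangle=(\re\omega)\,d(z)\qquad\text{for almost every }z\in D.
\]
Consider the locally Lipschitz function $\delta(\zeta)=d(e^\zeta)/|e^\zeta|$ on $\C$. It is positive exactly on $\exp^{-1}(D)$. On that set, its derivative in the direction $\omega$ vanishes almost everywhere. So on each line parallel to $\omega$, the function $\delta$ is locally constant wherever it is positive. By continuity, $\delta$ is constant on each such line. Consequently,
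\[
\exp^{-1}(D)=\{ia+t\omega:\ a\in I,\ t\in\R\}
\]
for an open $2\pi$-periodic set $I\subset\R$.

If $I=\R$, then $z^\kappa$ would be single-valued on $\C\setminus\{0\}$. This is impossible, as $\kappa$ is not an integer. So a component $(a_1,a_2)$ of $I$ has length at most $2\pi$. Since $D$ is connected, $D=\exp(\Pi)$ as in Definition \ref{def:spiral}. On $\Pi$ we have
\[
f(e^\zeta)=Ce^{\kappa\zeta}=C\,\overline{g(e^\zeta)}
\]
for a constant $C\ne0$, where $g$ is the spiral reflection of $D$. Thus $f$ is $g$ followed by a similarity.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The listed maps are quasihyperbolic isometries by \eqref{eq:crit} and Lemmas \ref{lem:cone} and \ref{lem:spiral}. In each case $g(D)=D$.

Conversely, let $f$ be a quasihyperbolic isometry. By Theorem \ref{thm:smooth}, it is $C^{1,1}$-conformal. In particular, $E'$ is linearly isometric to $E$.

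If $E$ is not a Hilbert space, then $f$ is a similarity by Theorem \ref{thm:Liouville}(1). If $E$ is a Hilbert space, then by Theorems \ref{thm:Liouville}(2) and \ref{thm:plane}, either we are in case (3) or $f$ is a M\"obius transformation. A M\"obius transformation that is not a similarity has the form $S\circ\iota_p$, and here $p\notin D$ because $f$ is continuous on $D$. Then $\iota_p$ is a quasihyperbolic isometry of $D$ onto $S^{-1}(D')$. By Lemma \ref{lem:cone}, we are in case (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first statement is immediate from Theorem \ref{thm:main}. For the second, note that cases (2) and (3) require a Hilbert space and an unbounded domain.

Finally, suppose that $D\subset\R^n$ is, near each boundary point, the region above a $C^1$ graph. In cases (2) and (3), the point $p$ lies on $\partial D$. If $D$ is a cone with vertex $p$, then it coincides with its tangent half-space at $p$. And $D$ cannot be a spiral domain, because a spiral domain contains no open segment ending at $p$.
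\end{proof}

\end{document}
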